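\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf On the least $h$-vector of a Gorenstein quotient\\
of an exterior algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent
ABSTRACT. Stanley asked how small the inner entries of a Gorenstein
$h$-vector can be, given its codimension. We solve the corresponding problem
for quotients of an exterior algebra. For every socle degree $e\ge 4$ and
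every possible codimension $r$, we show that one $h$-vector is the smallest
in all degrees at once, and we give a formula for it that is valid over any
field. Equivalently, we find the least ranks of the reduced density matrices
of a pure state of $e$ fermions whose one-particle rank is $r$.

As an application, we show that a non-unimodal $h$-vector $(1,r,h_2,r,1)$
occurs if and only if $r=53$ or $r\ge 55$.}

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $k$, and let
$\omega$ be a non-zero alternating $e$-form on $V$. The exterior algebra
$E=\bigwedge V$ acts on forms by contraction. The algebras $A=E/\Ann(\omega)$
are exactly the graded quotients of $E$ with a one-dimensional socle, that is,
its {\em Gorenstein} quotients. The {\em $h$-vector} of $A$, or of $\omega$,
has the entries
\[
h_i(\omega):=\dim_k A_i=\operatorname{rank}\Bigl(\omega:
\textstyle\bigwedge^iV\times\bigwedge^{e-i}V\to k\Bigr),
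\qquad 0\le i\le e .
\]
Clearly $h_i=h_{e-i}$ and $h_0=1$. As in the commutative theory, $r=h_1$ is
the {\em codimension} and $e$ is the {\em socle degree}. One has $r\ge e$.
Moreover $r\ne e+1$, because every $e$-form on a space of dimension $e+1$ is
decomposable.

These numbers appear under several names. If $f\in E$ is non-zero of degree
$\dim V-e$, then multiplication by $f$ defines an $e$-form, whose $h$-vector is
the Hilbert function of the principal ideal $(f)$, up to a shift. The largest
such Hilbert function has been studied in [MS] and [LN]. Over the complex
numbers, $\omega$ describes a pure state of $e$ fermions, and $h_i$ is the
rank of its $i$-particle reduced density matrix (see [An], [Co]). This note is
about the smallest values that the $h_i$ can take.

For quotients of a polynomial ring, this problem goes back to Stanley. He found
the non-unimodal Gorenstein $h$-vector $(1,13,12,13,1)$ ([St1], Example 4.3),
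and he conjectured that the least $h_2$ in socle degree 4 is asymptotic to
$(6r)^{2/3}$. Migliore, Nagel and Zanello proved the conjecture in [MNZ1] and
extended it to all socle degrees in [MNZ2]. It was shown in [MZ] that 13 is the
first codimension in which unimodality fails in socle degree 4.

For quotients of an exterior algebra, the Kruskal--Katona theorem (see [AHH])
gives a lower bound on $h_i$ in terms of $h_{e-1}=r$. That bound is not sharp:
in the middle degree it turns out to be asymptotically one half of the truth.
We know of no earlier determination of the minimum as a function of $r$, even
for $e=4$.

In Section 2 we prove a lower bound on every inner entry of the $h$-vector, in
terms of $r$ and $e$ (Theorem \ref{lower}). Following Stanley ([St2], p.~67)
and [MNZ1], [MNZ2], we compare $A$ with the Gorenstein algebra $A/(0:x)$, where
$x\in V$ is general. The difficulty is to control exactly how many variables
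are lost in this step. We show that the lost variables embed in a commutative
algebra of endomorphisms attached to the contracted form, and we bound the
dimension of every such algebra (Proposition \ref{center}).

In Section 3 we show that a single form attains the bound in all degrees
(Theorem \ref{sharp}). For instance, if $r=m+\binom{m}{e-1}$, then the least
$h$-vector is given by
\[
h_i=\binom{m}{i}+\binom{m}{e-i},\qquad 1\le i\le e-1 .
\]
We then deduce the order of growth of the minimum (Corollary \ref{asym}), and
we determine the codimensions in which unimodality can fail in socle degree 4
(Corollary \ref{four}).

\section{The lower bound}

We first fix the numerical notation and state the two known results that we
use.

\begin{defrem}
Order the $p$-subsets of $\{1,2,\dots\}$ {\em colexicographically}: $S$
precedes $T$ if the largest element of their symmetric difference lies in $T$.
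Let $\mathcal C(N,p)$ be the family of the first $N$ of them. For
$0\le j\le p$, let $s_j(N,p)$ be the number of $j$-sets contained in some member
of $\mathcal C(N,p)$. These $j$-sets again form an initial segment of the
colexicographic order. If
\[
N=\binom{n_p}{p}+\binom{n_{p-1}}{p-1}+\dots+\binom{n_t}{t},
\qquad n_p>\dots>n_t\ge t\ge 1,
\]
then
\[
s_j(N,p)=\sum_{a=t}^{p}\binom{n_a}{a-p+j},
\]
where a binomial coefficient with a negative lower entry is zero (see, e.g.,
[Bo], \S5). We abbreviate
\[
\partial_p(N):=s_{p-1}(N,p),\qquad \nu_p(N):=s_1(N,p),\qquad
\rho_p(N):=N+\nu_p(N).
\]
We also let $\lambda_p(N)$ be the number of members of $\mathcal C(N,p)$ that
contain 1. In particular, $\partial_p(0)=\lambda_p(0)=0$.

All of these functions are non-decreasing in $N$. For $N\ge1$, the number
$\nu_p(N)$ is the least $m$ with $N\le\binom mp$. Hence, for $N\ge 1$,
\begin{equation}\label{jump}
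\rho_p(N+1)-\rho_p(N)=
\begin{cases}
2&\text{if $N=\binom mp$ for some $m\ge p$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
\end{defrem}

Throughout, a {\em $p$-form} is a multilinear map $V^p\to k$ that vanishes when
two of its arguments are equal. We write $v\ctr\beta=\beta(v,\dots)$ for the
contraction of $\beta$ with $v\in V$. For a space $W$ of forms, or a single
form, $\partial W$ denotes the span of all its contractions with vectors. The
{\em radical} of $\beta$ is $\rad\beta=\{v: v\ctr\beta=0\}$, and $\beta\ne0$ is
{\em non-degenerate} if its radical is zero. Every non-zero form induces a
non-degenerate form on $V/\rad\beta$ with the same $h$-vector, and this space
has dimension $h_1(\beta)$.

Ranks do not change under field extensions, so in this section we take $k$ to
be infinite.

\begin{theorem}\label{known}
{\em i) (Kruskal--Katona)} If $W$ is a space of $p$-forms, then
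\[
\dim\partial W\ge\partial_p(\dim W).
\]

{\em ii) (Flanders)} Let $\mu$ have maximal rank in a vector space
$\mathcal L$ of linear maps between two finite-dimensional spaces. Then
$\mu'(\ker\mu)\subseteq\operatorname{im}\mu$ for all $\mu'\in\mathcal L$.
\end{theorem}

\begin{proof}
i) For spaces spanned by monomials this is the theorem of [Kr] and [Ka]. The
general case follows by passing to leading monomials; see [AHH], Theorem 4.1.

ii) This is the argument of [Fl]. Suppose that $\mu y=0$ and
$\mu'y\notin\operatorname{im}\mu$, and let $\mu y_1,\dots,\mu y_s$ be a basis of
$\operatorname{im}\mu$. The vectors $(\mu+t\mu')y_1,\dots,(\mu+t\mu')y_s$ and
$\mu'y$ are independent for $t=0$, hence for some $t\neq0$. For that $t$, the
map $\mu+t\mu'$ has rank greater than $s$, a contradiction.
\end{proof}

The next facts are familiar from inductive proofs of the Kruskal--Katona
theorem (compare [Fr]). We prove them in the form that we need.

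\begin{lemma}\label{num}
Let $p\ge2$.

{\em i)} If $N\ge1$ and $L=\lambda_p(N)$, then
\[
s_j(N,p)=s_j(L,p-1)+s_{j-1}(L,p-1)\qquad\text{for }1\le j\le p-1 .
\]
In particular, $\partial_p(N)=L+\partial_{p-1}(L)$ and
$\nu_p(N)=\nu_{p-1}(L)+1$.

{\em ii)} If $N,L\ge0$ and $\partial_p(N)\le L$, then $\lambda_p(N+L)\le L$.
\end{lemma}

\begin{proof}
i) If a set avoids 1, then replacing any of its elements by 1 gives an earlier
set. So every $j$-set counted by $s_j(N,p)$ lies in a member of
$\mathcal C(N,p)$ that contains 1. Deleting 1 from these members leaves the
first $L$ subsets of size $p-1$ of $\{2,3,\dots\}$. Now count the $j$-sets
according to whether they contain 1.

ii) Suppose that $\lambda_p(N+L)>L$. Then $N\ge1$, and fewer than $N$ members of
$\mathcal C(N+L,p)$ avoid 1. Among the subsets of $\{2,3,\dots\}$, let $T$ be
the $N$-th one of size $p$, and let $S$ be the $(L+1)$-st one of size $p-1$.
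Then $\{1\}\cup S$ belongs to $\mathcal C(N+L,p)$ and $T$ does not. Hence
$\{1\}\cup S$ precedes $T$, so $S$ equals or precedes $T\setminus\{\min T\}$.
The $(p-1)$-subsets of $T$ and of its predecessors in $\{2,3,\dots\}$ form an
initial segment of size $\partial_p(N)$, which must therefore contain $S$. This
gives $\partial_p(N)\ge L+1$, a contradiction.
\end{proof}

We now introduce the alternating version of Harrison's center of a symmetric
form ([Ha]). For polynomials, the link between this algebra and the forms whose
derivatives lie among those of a given form appears in [Kl] and [BBKT].

\begin{defrem}\label{defcenter}
Let $\beta$ be a non-degenerate $p$-form on $V$, with $p\ge2$. For
$\varphi\in\End(V)$, set
\[
\beta_\varphi(v_1,\dots,v_p):=\beta(\varphi v_1,v_2,\dots,v_p).
\]
The {\em center} $Z(\beta)$ is the space of all $\varphi$ for which
$\beta_\varphi$ is alternating. It contains the identity. An element of
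$Z(\beta)$ may be moved from any argument of $\beta$ to any other; for instance,
\[
\beta(\varphi v_1,v_2,\dots)=-\beta(\varphi v_2,v_1,\dots)
=\beta(v_1,\varphi v_2,\dots).
\]

If $\gamma$ is a $p$-form with $\partial\gamma\subseteq\partial\beta$, then the
equation $v\ctr\gamma=(\varphi v)\ctr\beta$ defines a unique endomorphism
$\varphi$. Thus $\gamma=\beta_\varphi$ for a unique $\varphi\in Z(\beta)$.

If $p\ge3$, then $Z(\beta)$ is a commutative subalgebra of $\End(V)$. Indeed,
for $\varphi,\psi\in Z(\beta)$,
\begin{align*}
\beta(\varphi\psi v_1,v_2,v_3,\dots)
&=\beta(\psi v_1,v_2,\varphi v_3,\dots)
=\beta(v_1,\psi v_2,\varphi v_3,\dots)\\
&=\beta(\varphi v_1,\psi v_2,v_3,\dots)
=\beta(\psi\varphi v_1,v_2,v_3,\dots).
\end{align*}
So $\varphi\psi=\psi\varphi$. The second expression vanishes when $v_1=v_2$, and
the first is alternating in $v_2,\dots,v_p$. Hence $\varphi\psi\in Z(\beta)$.
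\end{defrem}

\begin{lemma}\label{contract}
Let $\omega$ be a non-degenerate $q$-form on $V$, with $q\ge3$, and let $x\in V$
be general. Let $K=\rad(x\ctr\omega)$, and let $\omega'$ be the non-degenerate
$(q-1)$-form that $x\ctr\omega$ induces on $V/K$. Then:

{\em i)} $h_i(\omega)\ge h_i(\omega')+h_{i-1}(\omega')$ for $1\le i\le q-1$.

{\em ii)} There is an injective linear map $K\to Z(\omega')$, $y\mapsto\psi_y$,
such that
\[
\omega(y,v_2,\dots,v_q)=\omega'(\psi_y\bar v_2,\bar v_3,\dots,\bar v_q)
\]
for all $v_2,\dots,v_q\in V$, where bars denote classes modulo $K$.
\end{lemma}

\begin{proof}
i) Contraction with $x$ maps $\partial^i\omega$ onto $\partial^i(x\ctr\omega)$.
Its kernel contains $\partial^{i-1}(x\ctr\omega)$, because $x\wedge x=0$. These
three spaces have dimensions $h_i(\omega)$, $h_i(\omega')$ and
$h_{i-1}(\omega')$.

ii) For $v\in V$, let $\mu_v$ send $y\in V$ to the $(q-2)$-form
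$\omega(v,y,\dots)$. The maps $\mu_v$ form a vector space. As $x$ is general,
$\mu_x$ has maximal rank in this space, and its kernel is $K$. Fix $y\in K$. By
Theorem \ref{known}, ii), for each $v\in V$ there is some $w\in V$ such that
\[
\omega(y,v,v_3,\dots,v_q)=\omega(x,w,v_3,\dots,v_q)
\qquad\text{for all }v_3,\dots,v_q .
\]
The right-hand side vanishes when $v_3\in K$. Therefore $y\ctr\omega$ induces a
form $\gamma$ on $V/K$, and $\partial\gamma\subseteq\partial\omega'$. By
Definition-Remark \ref{defcenter}, $\gamma=\omega'_{\psi_y}$ for a unique
$\psi_y\in Z(\omega')$. The map $y\mapsto\psi_y$ is linear, and it is injective
since $\omega$ is non-degenerate.
\end{proof}

Thus a contraction can lose many variables only if the new form has a large
center. The following proposition, which is the main step of our argument, says
that such a form must itself have many variables. Subalgebras are understood to
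contain the identity.

\begin{proposition}\label{center}
Let $\beta$ be a non-degenerate $p$-form on a space $V$ of dimension $b$, with
$p\ge2$. Let $N\ge1$, and suppose that $Z(\beta)$ contains a commutative
subalgebra $C$ of $\End(V)$ of dimension at least $N+1$. Then:

{\em i)} $b\ge\partial_p(N)+\nu_p(N)$.

{\em ii)} If $N=\binom mp$ with $m\ge p$, then $b\ne\binom{m}{p-1}+m+1$.
\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the nilradical of $C$. Since $\mathfrak n$ is nilpotent,
$\mathfrak nV\ne V$. Choose $x\in V$ general. Then $x\notin\mathfrak nV$, and
the evaluation map $C\to V$, $\varphi\mapsto\varphi x$, has maximal rank among
all evaluation maps. Its kernel $I$ is an ideal of $C$. Set $L:=\dim Cx-1$, so
that $\dim C=\dim I+L+1$. We first show that
\begin{equation}\label{link}
L\ge\lambda_p(N).
\end{equation}

Theorem \ref{known}, ii) gives $IV\subseteq Cx$. Hence $I^2V\subseteq ICx=0$, so
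$I\subseteq\mathfrak n$ and $x\notin IV$. It follows that $\dim IV\le L$. On the
other hand, $W:=\{\beta_\varphi:\varphi\in I\}$ is a space of $p$-forms with
$\dim W=\dim I$. Since $v\ctr\beta_\varphi=(\varphi v)\ctr\beta$, we have
$\partial W\cong IV$. By Theorem \ref{known}, i), $\partial_p(\dim I)\le L$. Now
Lemma \ref{num}, ii) gives $\lambda_p(N)\le\lambda_p(\dim I+L)\le L$, which is
\eqref{link}.

We prove i) and ii) together, by induction on $p$. Let $p=2$. For
$\varphi,\psi\in C$ we have
$\beta(\varphi x,\psi x)=\beta_{\psi\varphi}(x,x)=0$, so the subspace $Cx$ is
totally isotropic. By \eqref{link} and Lemma \ref{num}, i),
\[
b\ge2(L+1)\ge2\nu_2(N)=\partial_2(N)+\nu_2(N).
\]
Part ii) asserts that $b\ne2m+1$, which holds because $b$ is even.

Now let $p\ge3$. Let $K=\rad(x\ctr\beta)$, and let $\beta'$ be the form that
$x\ctr\beta$ induces on $V/K$. Put $b':=\dim V/K$. For $\varphi\in C$ we have
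$\beta(x,\varphi x,\dots)=\beta_\varphi(x,x,\dots)=0$, so $Cx\subseteq K$. The
identity $\beta(x,\varphi y,v_3,\dots)=\beta(x,y,\varphi v_3,\dots)$ shows that
$K$ is stable under $C$. Each $\varphi\in C$ therefore induces an endomorphism
$\bar\varphi$ of $V/K$, and
\[
\beta'(\bar\varphi\bar v_2,\bar v_3,\dots,\bar v_p)
=\beta(\varphi x,v_2,\dots,v_p).
\]
Hence $\bar\varphi\in Z(\beta')$, and $\bar\varphi=0$ exactly when
$\varphi\in I$. So $Z(\beta')$ contains a commutative algebra $C'\cong C/I$ of
dimension $L+1$.

Put $N':=\lambda_p(N)\ge1$ and $b_0:=\partial_{p-1}(N')+\nu_{p-1}(N')$. By
\eqref{link}, both $K$ and $C'$ have dimension at least $N'+1$. The induction
hypothesis gives $b'\ge b_0$. Using Lemma \ref{num}, i), we obtain
\[
b=\dim K+b'\ge N'+1+b_0=\partial_p(N)+\nu_p(N).
\]
This proves i).

For ii), let $N=\binom mp$, so that $N'=\binom{m-1}{p-1}$. Suppose that
$b=\binom m{p-1}+m+1$, that is, $b=N'+2+b_0$. By induction $b'\ne b_0+1$. The
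only remaining possibility is
\[
b'=b_0\qquad\text{and}\qquad\dim K=N'+2 .
\]

{\em Claim.} $Z(\beta')$ contains a commutative algebra of dimension at least
$N'+2$.

Granting this, part i) for $\beta'$ gives
$b'\ge\partial_{p-1}(N'+1)+\nu_{p-1}(N'+1)$. This number exceeds $b_0$, because
$\nu_{p-1}(N'+1)=m$ and $\nu_{p-1}(N')=m-1$. We have reached a contradiction.

{\em Proof of Claim.} By Lemma \ref{contract}, ii), $\Psi:=\{\psi_y:y\in K\}$
is a subspace of $Z(\beta')$ of dimension $N'+2$. If $p\ge4$, then $Z(\beta')$
is itself a commutative algebra, and we are done.

Let $p=3$. For $\varphi\in C$ and $y\in K$, the equalities
\[
\beta(\varphi y,v,w)=\beta(y,\varphi v,w)=\beta(y,v,\varphi w)
\]
show that $\psi_{\varphi y}=\psi_y\bar\varphi=\bar\varphi\psi_y$. So $\Psi$
commutes with $C'$, and $C'\Psi\subseteq\Psi$. As $\psi_x$ is the identity, we
also have $C'\subseteq\Psi$. If $C'=\Psi$, we are done. Otherwise pick
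$\psi\in\Psi\setminus C'$. The algebra $C'[\psi]$ is commutative and has
dimension at least $N'+2$. It is spanned by elements $\chi\psi^{2j}$ with
$j\ge0$ and $\chi\in C'\cup C'\psi\subseteq\Psi$. For such an element and any
$u\in V/K$,
\[
\beta'(\chi\psi^{2j}u,u)=\beta'(\chi\psi^ju,\psi^ju)=0 .
\]
Thus $C'[\psi]\subseteq Z(\beta')$, which proves the claim.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{lower}
Let $\omega$ be a non-zero $e$-form of codimension $r$, with $e\ge4$. Let $M$ be
the least positive integer such that $\rho_{e-1}(M)\ge r$. Then
\[
h_i(\omega)\ge s_i(M,e-1)+s_{e-i}(M,e-1)\qquad\text{for }2\le i\le e-2 .
\]
\end{theorem}

\begin{proof}
We may assume that $\omega$ is non-degenerate. Put $p:=e-1$ and
$L:=\lambda_p(M)$. Let $K$ and $\omega'$ be as in Lemma \ref{contract}, and put
$b:=h_1(\omega')$. Since $x\in K$, we can write $\dim K=N+1$ with $N\ge0$. Then
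\[
r=N+1+b .
\]
As $p\ge3$, the center $Z(\omega')$ is a commutative algebra. By Lemma
\ref{contract}, ii), its dimension is at least $N+1$. We claim that
\begin{equation}\label{rank}
b\ge\rho_{p-1}(L).
\end{equation}

Suppose not. Since $b\ge p=\rho_{p-1}(1)$, there is a largest integer $L'\ge1$
with $\rho_{p-1}(L')\le b$, and $L'<L$. In particular $M\ge2$. By \eqref{jump},
\[
b=\rho_{p-1}(L')+\delta\qquad\text{with }\delta\in\{0,1\},
\]
and $\delta=1$ can occur only if $L'=\binom m{p-1}$ for some $m\ge p-1$.

If $N\ge1$, then Proposition \ref{center}, i) gives
$b\ge\partial_p(N)+\nu_p(N)=\rho_{p-1}(\partial_p(N))$, whence
$\partial_p(N)\le L'$. The last inequality is trivial if $N=0$. We strengthen it
to
\begin{equation}\label{delta}
\partial_p(N+\delta)\le L' .
\end{equation}
Only the case $\delta=1$ needs an argument. In that case $L'=\binom m{p-1}$ and
$b=\binom m{p-1}+m+1$. No $p$-form has codimension $p+1$, so $m\ge p$. From
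$\partial_p(N)\le\binom m{p-1}$ we get $N\le\binom mp$, and equality is excluded
by Proposition \ref{center}, ii). Hence $N+1\le\binom mp$, and \eqref{delta}
follows.

By \eqref{delta} and Lemma \ref{num}, ii),
$\lambda_p(N+\delta+L')\le L'<\lambda_p(M)$. Therefore
\[
N+\delta+L'\le M-1 .
\]
Also $L'\le L-1\le\lambda_p(M-1)$, so Lemma \ref{num}, i) gives
$\nu_{p-1}(L')+1\le\nu_p(M-1)$. Adding the two inequalities, we find
\[
r=(N+\delta+L')+(\nu_{p-1}(L')+1)\le\rho_p(M-1).
\]
This contradicts the choice of $M$, and \eqref{rank} is proved.

We finish by induction on $e$. We have
\begin{equation}\label{ind}
h_j(\omega')\ge s_j(L,p-1)+s_{p-j}(L,p-1)\qquad\text{for }1\le j\le p-1 .
\end{equation}
For $j=1$ and $j=p-1$ this is \eqref{rank}, and these are the only cases if
$e=4$. For the other values of $j$, apply the theorem to $\omega'$: by
\eqref{rank}, the least $M'$ with $\rho_{p-1}(M')\ge b$ satisfies $M'\ge L$.

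Let $2\le i\le e-2$. By Lemma \ref{contract}, i), inequality \eqref{ind} and
Lemma \ref{num}, i),
\begin{align*}
h_i(\omega)&\ge h_i(\omega')+h_{i-1}(\omega')\\
&\ge s_i(L,p-1)+s_{i-1}(L,p-1)+s_{e-i}(L,p-1)+s_{e-i-1}(L,p-1)\\
&=s_i(M,p)+s_{e-i}(M,p).\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex}
Let $e=4$ and $r=53$. The Kruskal--Katona theorem, applied to $h_3=53$, gives
only $h_2\ge28$. Here $M=45=\binom73+\binom52$, so Theorem \ref{lower} gives
$h_2\ge2(21+5)=52$.
\end{example}

\section{The least $h$-vector and algebras of socle degree 4}

In this section $k$ is again an arbitrary field. Our second main result is that
Theorem \ref{lower} cannot be improved in any case.

\begin{theorem}\label{sharp}
Let $e\ge4$ and $r\ge e$, with $r\ne e+1$. Let $M$ be the least positive integer
such that $\rho_{e-1}(M)\ge r$. Then there is an $e$-form over $k$ of
codimension $r$ with
\[
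h_i=s_i(M,e-1)+s_{e-i}(M,e-1)\qquad\text{for }2\le i\le e-2 .
\]
Its $h$-vector is the least one, entry by entry, among all Gorenstein quotients
of exterior algebras with codimension $r$ and socle degree $e$.
\end{theorem}

The construction is the exterior version of the trivial extensions used by
Stanley in [St1].

\begin{lemma}\label{triv}
Let $W$ be a space of $(e-1)$-forms on a vector space $X$, with basis
$\gamma_1,\dots,\gamma_n$, where $n\ge1$. For $1\le j\le e-1$, let $w_j$ be the
dimension of the space of $j$-forms $\partial^{e-1-j}W$. Let $u_1,\dots,u_n$ be
coordinates on a second vector space $U$. Then the $e$-form
$\omega=\sum_a u_a\wedge\gamma_a$ on $U\oplus X$ satisfies
\[
h_i(\omega)=w_i+w_{e-i}\qquad\text{for }1\le i\le e-1 .
\]
\end{lemma}

\begin{proof}
On arguments taken from $U\cup X$, the form $\omega$ vanishes unless exactly one
of them lies in $U$. So the matrix of the pairing that defines $h_i$ has just two
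non-zero blocks, which share no rows and no columns. One block pairs
$U\otimes\bigwedge^{i-1}X$ with $\bigwedge^{e-i}X$. Its rows span
$\partial^{i-1}W$, so it has rank $w_{e-i}$. The other pairs $\bigwedge^iX$ with
$U\otimes\bigwedge^{e-i-1}X$, and it has rank $w_i$ for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $p:=e-1$. Let $X$ have coordinates $x_1,\dots,x_{\nu_p(M)}$, and write
$x_S=\bigwedge_{j\in S}x_j$. Let $W$ be the span of the monomials $x_S$ with
$S\in\mathcal C(M,p)$. Then $w_j=s_j(M,p)$. If $r=\rho_p(M)$, Lemma \ref{triv}
gives the required form.

Otherwise $M\ge2$, since $\rho_p(1)=e\le r$. By \eqref{jump}, there is an $m\ge p$
with $M=\binom mp+1$ and $r=\binom mp+m+1$. As $r\ne e+1$, we have $m\ge p+1$. The
family $\mathcal C(M,p)$ consists of the $p$-subsets of $\{1,\dots,m\}$ and the
set $T=\{1,\dots,p-1,m+1\}$. Put $S_0=\{1,\dots,p\}$, and let $W'\subset W$ be
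spanned by $x_{S_0}+x_T$ and by the monomials $x_S$ with
$S\in\mathcal C(M,p)\setminus\{S_0,T\}$. Then $\dim W'=M-1$.

These sets $S$ cover $\{1,\dots,m\}$, because $m\ge p+1$. So a vector that
contracts all of $W'$ to zero is a multiple of the last basis vector of $X$.
Contracting with $x_{S_0}+x_T$ shows that it is zero. Hence $\partial^{p-1}W'$
has dimension $m+1$. By Lemma \ref{triv}, the space $W'$ gives a form of
codimension $(M-1)+(m+1)=r$. Since $W'\subset W$, this form has
$h_i\le s_i(M,p)+s_{e-i}(M,p)$. By Theorem \ref{lower}, equality holds for
$2\le i\le e-2$.

In both cases, the last assertion follows from Theorem \ref{lower}.
\end{proof}

Write $f_i(r,e)$ for the least value of $h_i$ in codimension $r$ and socle degree
$e$.

\begin{corollary}\label{asym}
Fix $e\ge4$ and $2\le i\le e/2$. Let $c=1$ if $i<e/2$, and $c=2$ if $i=e/2$. Then
\[
\lim_{r\to\infty}\frac{f_i(r,e)}{r^{(e-i)/(e-1)}}
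=c\,\frac{\bigl((e-1)!\bigr)^{(e-i)/(e-1)}}{(e-i)!}.
\]
\end{corollary}

\begin{proof}
Let $m=\nu_{e-1}(M)$. Then $\binom{m-1}{j}\le s_j(M,e-1)\le\binom mj$ for
$1\le j\le e-1$, so $s_j(M,e-1)\sim m^j/j!$ as $r\to\infty$. Since $r$ differs
from $M+m$ by at most 1, we also have $r\sim m^{e-1}/(e-1)!$. Now apply Theorem
\ref{sharp}.
\end{proof}

For $e=4$ the limit is $6^{2/3}$, the same constant as for polynomial rings
([MNZ1], Theorem 9). The exact values behave differently. For polynomial rings,
a non-unimodal $h$-vector of socle degree 4 in codimension $r$ produces one in
codimension $r+1$ ([MNZ1], Proposition 8). This fails for exterior algebras.

\begin{corollary}\label{four}
Let $r=4$ or $r\ge6$. Then
\[
f_2(r,4)=\min\Bigl\{m(m-1)+2a\ :\ 2\le a\le m,\ \
r\le\binom m3+\binom a2+m+1\Bigr\}.
\]
A Gorenstein quotient of an exterior algebra with a non-unimodal $h$-vector
$(1,r,h_2,r,1)$ exists if and only if $r=53$ or $r\ge55$.
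\end{corollary}

\begin{proof}
By Theorem \ref{sharp}, $f_2(r,4)$ is the minimum of $2\partial_3(M)$ over all
$M\ge1$ with $\rho_3(M)\ge r$. The values of $\partial_3$ on the positive
integers are the numbers $\binom m2+a$ with $2\le a\le m$. The largest $M$ giving
such a value is $\binom m3+\binom a2$, and for this $M$ we have $\nu_3(M)=m+1$.
This proves the formula.

Put $R=\binom m3+\binom a2+m+1$ and $F=m(m-1)+2a$. For $m\le8$ these numbers are
as follows.
\[
\begin{array}{c|cccccccccccccc}
R&4&6&8&10&12&15&17&19&22&26&28&30&33&37\\
F&6&10&12&16&18&20&24&26&28&30&34&36&38&40\\ \hline
R&42&44&46&49&53&58&64&66&68&71&75&80&86&93\\
F&42&46&48&50&52&54&56&60&62&64&66&68&70&72
\end{array}
\]
The number $f_2(r,4)$ is the entry $F$ below the first $R\ge r$. So, for
$r\le93$, we have $f_2(r,4)<r$ exactly when $r=53$ or $r\ge55$. If $r\ge94$, the
minimum is attained with $m\ge9$, and then
$r>\binom m3+m\ge m(m+1)\ge f_2(r,4)$.
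\end{proof}

The first non-unimodal $h$-vector of socle degree 4 is thus $(1,53,52,53,1)$, the
case of Example \ref{ex}. It belongs to the form
\[
\sum_{1\le i<j<l\le7}u_{ijl}\wedge x_i\wedge x_j\wedge x_l
\;+\sum_{1\le i<j\le5}u_{ij8}\wedge x_i\wedge x_j\wedge x_8 .
\]

Our results do not describe the values of $h_2$ above the minimum, and these need
not form an interval. For instance, a 4-form of codimension 6 is dual to a
bivector of rank 4 or 6, and in characteristic zero it has $h_2=10$ or $h_2=15$,
respectively. We end with the following question.

\begin{question}
Which integers between $f_2(r,4)$ and $\binom r2$ occur as the entry $h_2$ of a
4-form of codimension $r$?
\end{question}

\bigskip
\begin{center}REFERENCES\end{center}
\medskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[An] T. Ando: {\it Properties of fermion density matrices}, Rev. Modern Phys.
{\bf 35} (1963), 690--702.

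[AHH] A. Aramova, J. Herzog and T. Hibi: {\it Gotzmann theorems for exterior
algebras and combinatorics}, J. Algebra {\bf 191} (1997), 174--211.

[Bo] B. Bollob\'as: {\it Combinatorics}, Cambridge University Press (1986).

[BBKT] W. Buczy\'nska, J. Buczy\'nski, J. Kleppe and Z. Teitler: {\it Apolarity
and direct sum decomposability of polynomials}, Michigan Math. J. {\bf 64}
(2015), 675--719.

[Co] A.J. Coleman: {\it Structure of fermion density matrices}, Rev. Modern Phys.
{\bf 35} (1963), 668--686.

[Fl] H. Flanders: {\it On spaces of linear transformations with bounded rank},
J. London Math. Soc. {\bf 37} (1962), 10--16.

[Fr] P. Frankl: {\it A new short proof for the Kruskal--Katona theorem}, Discrete
Math. {\bf 48} (1984), 327--329.

[Ha] D.K. Harrison: {\it A Grothendieck ring of higher degree forms}, J. Algebra
{\bf 35} (1975), 123--138.

[Ka] G.O.H. Katona: {\it A theorem of finite sets}, in: Theory of Graphs (Tihany,
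1966), Academic Press, New York (1968), 187--207.

[Kl] J. Kleppe: {\it Additive splittings of homogeneous polynomials}, Ph.D.
thesis, University of Oslo (2005).

[Kr] J.B. Kruskal: {\it The number of simplices in a complex}, in: Mathematical
Optimization Techniques, University of California Press, Berkeley (1963),
251--278.

[LN] S. Lundqvist and L. Nicklasson: {\it On generic principal ideals in the
exterior algebra}, J. Pure Appl. Algebra {\bf 223} (2019), 2615--2634.

[MNZ1] J. Migliore, U. Nagel and F. Zanello: {\it On the degree two entry of a
Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer. Math. Soc.
{\bf 136} (2008), 2755--2762.

[MNZ2] J. Migliore, U. Nagel and F. Zanello: {\it Bounds and asymptotic minimal
growth for Gorenstein Hilbert functions}, J. Algebra {\bf 321} (2009),
1510--1521.

[MZ] J. Migliore and F. Zanello: {\it Stanley's nonunimodal Gorenstein $h$-vector
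is optimal}, Proc. Amer. Math. Soc. {\bf 145} (2017), 1--9.

[MS] G. Moreno-Soc\'{\i}as and J. Snellman: {\it Some conjectures about the
Hilbert series of generic ideals in the exterior algebra}, Homology Homotopy
Appl. {\bf 4} (2002), 409--426.

[St1] R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math.
{\bf 28} (1978), 57--83.

[St2] R. Stanley: {\it Combinatorics and Commutative Algebra}, Second Ed.,
Progress in Mathematics {\bf 41}, Birkh\"auser, Boston (1996).

}

\end{document}
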